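# The character of the Weil representation, one transvection at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Thomas's formula for the character of the Weil representation over any finite or local field of characteristic not 2. One induction on the rank of $g-1$ yields the absolute value, the exact Maslov phase and the choice-free form of that phase. Apart from Fourier inversion, the only integral evaluated is the one-variable Gaussian that defines the Weil index.

## 1. Introduction

Let $F$ be a finite or local field of characteristic not 2, and let $\psi$ be a nontrivial unitary additive character of $F$. Let $\|\cdot\|$ be the normalized absolute value. It is the square of the usual one on $\mathbb C$, and it is trivial on a finite field.

Let $(V,\langle\,,\rangle)$ be a symplectic space of dimension $2n$, and let $\rho$ be the Weil representation of $\mathrm{Mp}(V)$. Elements of $\mathrm{Mp}(V)$ are pairs $\tilde g=(g,t)$, where $g\in\mathrm{Sp}(V)$ and $t$ is a function on the set of Lagrangians. These objects, the Weil index $\gamma$ and the Maslov index $\tau$ are recalled in §2.

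Let $\overline V$ be $V$ with the opposite form, and let $\Gamma_g\subset\overline V\oplus V$ be the graph of $g$. For a Lagrangian $\ell\subset V$ put
$$\Theta(\tilde g)=t(\ell)\,\gamma\big(\tau(\Gamma_g,\Gamma_1,\ell\oplus\ell)\big).$$
Let $\det\sigma_g\in F^\times/F^{\times2}$ be the discriminant of the form $\langle(g-1)v,v'\rangle$ on $V/\ker(g-1)$. Let $\mathrm{Mp}''$ be the set of $\tilde g$ with $\det(g-1)\ne0$.

**Sign convention.** If $F$ is finite or $\mathbb C$, then $\mathrm{Sp}(V)$ is canonically a subgroup of $\mathrm{Mp}(V)$. For these fields every sign $\pm$ below is $+$, provided the group elements involved lie in that subgroup.

**Theorem** (Thomas [T2]).

**(a)** *$\Theta(\tilde g)$ does not depend on $\ell$. With $r=\operatorname{rank}(g-1)$,*
$$\Theta(\tilde g)=\pm\,\gamma(1)^{r-1}\gamma(\det\sigma_g).$$

**(b)** *If $F$ is finite, then for every $\tilde g$,*
$$\operatorname{Tr}\rho(\tilde g)=|F|^{\frac12\dim\ker(g-1)}\,\Theta(\tilde g).$$

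**(c)** *If $F$ is local, then $\Theta$ is locally constant on $\mathrm{Mp}''$. The distribution $\operatorname{Tr}\rho$ is given on all of $\mathrm{Mp}(V)$ by the locally integrable function*
$$\|\det(g-1)\|^{-1/2}\,\Theta(\tilde g).$$

Parts (b) and (c) contain Theorems 2B and 2A of [T2]. Substituting (a) gives Theorems 1A, 1B and 1C, since $\det\sigma_g=\det(g-1)$ modulo squares on $\mathrm{Mp}''$ and $\gamma\equiv1$ over $\mathbb C$.

### Earlier work

Partial results are due to Howe [H1], Torasso [To], Maktouf [M] and Gurevich–Hadani [GH]. I know of three proofs that treat both finite and local fields.

- Thomas [T2] restricts a half-density-valued kernel to the diagonal and identifies the resulting quadratic space. He evaluates a Gauss sum in the finite case and a regularized oscillatory integral in the local case. He deduces (a) by embedding $\mathrm{Mp}(V)$ in $\mathrm{Mp}(\overline V\oplus V)$, and he quotes Harish-Chandra's regularity theorem.
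- Thomas [T3] gives a uniform treatment using the Weyl transform and the Maslov index. It rests on a new construction of the metaplectic group from a subquotient of the Witt group.
- Aubert and Przebinda [AP] give a more elementary but long treatment. They rebuild the representation from Gaussians and their twisted convolutions.

For finite fields alone, Ward [Wa2] gave a short elementary proof of a version of the choice-free formula, building on [Wa1]. Ladisch [L] extended it to abelian groups of odd order.

### What is new

The contribution is the proof, and it uses two known ideas. The first is to expand $\rho(\tilde g)$ in Heisenberg operators and read the trace from the coefficient at $0$ [Wa1, H2, T3, AP]. The second is to split off a transvection using Wall's form [D, Wl]. Over a finite field, the operator product in our inductive step is a case of Ward's product formula (see [L, §4]). I claim no new idea for the finite choice-free formula taken alone.

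Two observations make these ideas prove the whole theorem at once.

1. **The Lagrangian can be chosen afresh at each step.** One use of the cocycle identity shows that $\Theta$ is independent of $\ell$. We then take $\ell$ through the direction of the transvection being removed. The metaplectic cocycle becomes $1$, and the Maslov index changes by a form in one variable. This gives the exact sign.
2. **The Gaussians being multiplied live on independent subspaces.** Their product is then an absolutely convergent integral, even over a local field, and it is already in the desired form.

We therefore need no kernel calculation, no regularization, no rank or discriminant calculation for Maslov indices, and no second metaplectic group. The proof occupies §§3–5. An elementary lemma in §6 replaces Harish-Chandra's regularity theorem and also works in positive characteristic.

## 2. Definitions

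This section recalls the standard construction of the objects in the theorem [We, LV, P, LP], with the conventions of [T2].

**Measures.** Let $ds$ be the self-dual measure on $F$. If $F$ is finite, it gives each point mass $|F|^{-1/2}$. A nondegenerate bilinear form $B$ on a space with basis $e_1,\dots,e_r$ determines the basis-independent measure
$$\|\det B(e_i,e_j)\|^{1/2}\,ds_1\cdots ds_r .$$
We write $dw$ for the measure on $V$ determined by $\langle\,,\rangle$.

**Weil index.** For $b\in F^\times$, the number $\gamma(b)$ is defined by the following identity of tempered distributions in $\xi$:
$$\int_F\psi(\tfrac12bs^2+s\xi)\,\|b\|^{1/2}ds=\gamma(b)\,\psi\big(-\xi^2/(2b)\big).\tag{1}$$
It depends only on the square class of $b$, and $\gamma(-b)=\gamma(b)^{-1}$. The function $\chi(b)=\gamma(b)/\gamma(1)$ satisfies $\chi(b)\chi(b')=\pm\chi(bb')$. Setting $\gamma(\sum b_is_i^2)=\prod_{b_i\neq0}\gamma(b_i)$ defines a character of the Witt group. Degenerate forms are taken modulo their radicals.

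**Maslov index** [T1]. For Lagrangians $\ell_1,\dots,\ell_k$, the index $\tau(\ell_1,\dots,\ell_k)$ is the Witt class of the form $\sum_{i>j}\langle x_i,x_j\rangle$ on the space of tuples with $x_i\in\ell_i$ and $\sum x_i=0$. This form equals
$$\langle x_1,x_3\rangle=\langle x_3,x_2\rangle\quad(k=3),\qquad\quad \langle x_3,x_2\rangle+\langle x_1,x_4\rangle\quad(k=4).$$
A triple index with two equal entries is zero. The cocycle identity reads
$$\tau(\ell_1,\ell_2,\ell_3)+\tau(\ell_1,\ell_3,\ell_4)=\tau(\ell_1,\ell_2,\ell_3,\ell_4)=\tau(\ell_1,\ell_2,\ell_4)+\tau(\ell_2,\ell_3,\ell_4).\tag{2}$$

**Metaplectic group.** Each $g\in\mathrm{Sp}(V)$ has two lifts, $(g,t)$ and $(g,-t)$. They satisfy
$$t(\ell')=\gamma\big(\tau(\ell,g\ell,g\ell',\ell')\big)\,t(\ell),\tag{3}$$
and they multiply by
$$(g,t)(h,t')=\big(gh,\ \ell\mapsto t(\ell)\,t'(\ell)\,\gamma(\tau(\ell,g\ell,gh\ell))\big).\tag{4}$$
They are normalized by $t(\ell)=\pm m_g(\ell)$, where $m_g(\ell)$ is an explicit product of Weil indices. We need only the case
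$$t(\ell)=\pm\chi(\det g|_\ell)\qquad\text{if } g\ell=\ell.\tag{5}$$

**Weil representation.** Let $\mathcal H_\ell$ be the space of functions on $V$ that are square integrable modulo $\ell$ and satisfy $f(v+a)=\psi(\frac12\langle v,a\rangle)f(v)$ for $a\in\ell$. The Heisenberg operators $W(w)f(v)=\psi(\frac12\langle w,v\rangle)f(v-w)$ satisfy
$$W(u)W(w)=\psi(\tfrac12\langle u,w\rangle)\,W(u+w).\tag{6}$$
The Weil representation is $\rho(g,t)f=t(\ell)\,\mathcal F_{\ell,g\ell}(f\circ g^{-1})$. Here $\mathcal F_{\ell,\ell'}\colon\mathcal H_{\ell'}\to\mathcal H_\ell$ is the standard intertwiner, given by integration over $\ell/(\ell\cap\ell')$, and its positive normalization makes $\rho(g,t)$ unitary. We need only the case with no integration:
$$\rho(g,t)f=t(\ell)\,f\circ g^{-1}\qquad\text{if } g\ell=\ell\text{ and }\|\det g|_\ell\|=1.\tag{7}$$

The representation $\rho$ is strongly continuous. Both $\rho$ and $W$ preserve the Schwartz–Bruhat space $\mathcal S\subset\mathcal H_\ell$. The intertwiners identify the triples $(\mathcal S,W,\rho)$ for different $\ell$, so an identity between these operators may be checked in any one model.

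For local $F$ and $M\in C_c^\infty(\mathrm{Mp}(V))$, the operator $\rho(M)=\int M(\tilde g)\rho(\tilde g)\,d\tilde g$ is of trace class. The character is by definition the distribution $M\mapsto\operatorname{Tr}\rho(M)$.

**Operator integrals.** Choose a symplectic basis, giving Lagrangians with $V=\ell\oplus X$, and identify $\mathcal H_\ell$ with $L^2(X)$ by restriction. For $a\in\ell$ and $x,y\in X$, the definitions give $W(a+x)f(y)=\psi(\langle a,y-\frac x2\rangle)f(y-x)$. Hence
$$(W(a+x)f\mid f')=\int_X\psi(\langle a,z\rangle)\,f(z-\tfrac x2)\,\overline{f'(z+\tfrac x2)}\,dz.\tag{8}$$
This is a unimodular change of variables in $f\otimes\overline{f'}$, followed by a partial Fourier transform. So for $f,f'\in\mathcal S$ these matrix coefficients are Schwartz functions on $V$, and they span a dense subspace of the Schwartz space.

Let $k$ be a bounded continuous function on a subspace $E\subset V$ with Haar measure $\mu$. We write $A=\int_Ek(w)W(w)\,d\mu(w)$ to mean that
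$$(Af\mid f')=\int_Ek(w)\,(W(w)f\mid f')\,d\mu(w)\qquad\text{for all }f,f'\in\mathcal S.$$
These integrals converge absolutely.

## 3. Two lemmas of linear algebra

Put $R_g=(g-1)V=\ker(g-1)^\perp$. *Wall's form* on $R_g$ is
$$\beta_g\big(u,(g-1)v\big)=\langle u,v\rangle .$$
It is well defined and nondegenerate, and its discriminant is $\det\sigma_g$. Let $d_gw$ be the measure it determines on $R_g$. Expanding $\langle gv,gv'\rangle=\langle v,v'\rangle$ gives
$$\beta_g(u,w)-\beta_g(w,u)=-\langle u,w\rangle.\tag{9}$$
In particular, $\beta_g$ is symmetric on $\ell\cap R_g$ for every Lagrangian $\ell$.

**Lemma 1.** *We have $\Theta(\tilde g)=t(\ell)\,\gamma(\beta_g|_{\ell\cap R_g})$, and this number does not depend on $\ell$.*

*Proof.* Put $\Lambda=\ell\oplus\ell$. Take a triple $(v,gv),(y,y),(a_1,a_2)$ with sum zero in $\Gamma_g\times\Gamma_1\times\Lambda$. It gives a vector $w=(g-1)v=a_1-a_2$ of $\ell\cap R_g$, and every vector of $\ell\cap R_g$ arises this way. The Maslov form takes the value
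$$-\langle v,a_1\rangle+\langle v+w,a_2\rangle=\langle w,v\rangle=\beta_g(w,w).$$
This proves the first claim.

Now put $\Lambda'=\ell'\oplus\ell'$. A triple with sum zero in $\Gamma_g\times\Lambda\times\Lambda'$ amounts to $(a_1,a_2)\in\Lambda$ and $(a_1',a_2')\in\Lambda'$ with $g(a_1+a_1')=a_2+a_2'$. This is the same as a quadruple $(-a_2,\,ga_1,\,ga_1',\,-a_2')$ with sum zero in $\ell\times g\ell\times g\ell'\times\ell'$. The two Maslov forms take the opposite values
$$-\langle a_1',a_1\rangle+\langle a_2',a_2\rangle\qquad\text{and}\qquad\langle a_1',a_1\rangle+\langle a_2,a_2'\rangle .$$
Thus $\tau(\Gamma_g,\Lambda,\Lambda')=-\tau(\ell,g\ell,g\ell',\ell')$. For $g=1$ this vanishes by (2). Applying (2) to $\Gamma_g,\Gamma_1,\Lambda,\Lambda'$ therefore gives
$$\tau(\Gamma_g,\Gamma_1,\Lambda)-\tau(\ell,g\ell,g\ell',\ell')=\tau(\Gamma_g,\Gamma_1,\Lambda').$$
The second claim now follows from (3). ∎

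**Lemma 2.** *Suppose that $e\in R_g$ and $b=\beta_g(e,e)\neq0$. Let $T$ be the transvection $v\mapsto v+b^{-1}\langle e,v\rangle e$, and put $h=T^{-1}g$. Then $R_g=Fe\oplus R_h$, and for $w,w'\in R_h$,*
$$\beta_g(w,e)=0,\qquad\beta_g(e,w)=-\langle e,w\rangle,\qquad\beta_g(w,w')=\beta_h(w,w').$$

*Proof.* Write $e=(g-1)v_0$. Then $b=\langle e,v_0\rangle$, so $Tv_0=gv_0$. Thus $h$ fixes $v_0$, and it also fixes $\ker(g-1)\subset e^\perp$ pointwise. Hence $\dim R_h<\dim R_g$. On the other hand, $(g-1)v\equiv(h-1)v\pmod{Fe}$ for all $v$, so $R_g\subset Fe+R_h$. Therefore $R_g=Fe\oplus R_h$.

Since $v_0\in\ker(h-1)=R_h^\perp$, we have $\beta_g(w,e)=\langle w,v_0\rangle=0$. The second formula follows from (9). Finally,
$$\beta_g(w,(h-1)v)=\beta_g(w,(g-1)v)=\langle w,v\rangle=\beta_h(w,(h-1)v).\qquad∎$$

## 4. The induction

**Proposition.** *For every $\tilde g\in\mathrm{Mp}(V)$, with $r=\dim R_g$,*
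$$\rho(\tilde g)=\Theta(\tilde g)\int_{R_g}\psi\big(-\tfrac12\beta_g(w,w)\big)\,W(w)\,d_gw,\tag{10}$$
$$\Theta(\tilde g)=\pm\,\gamma(1)^r\,\chi(\det\sigma_g).\tag{11}$$

*Proof.* We use induction on $r$.

**Case 1: $\beta_g$ is alternating.** This includes $r=0$. By (9), $\beta_g=-\frac12\langle\,,\rangle$ on $R_g$. So $R_g$ is a symplectic subspace, of dimension $r=2m$ say, and $V=R_g\oplus\ker(g-1)$. For $u,v\in R_g$ we have $\langle u,v\rangle=-\frac12\langle u,(g-1)v\rangle$, so $g=-1$ on $R_g$.

Take a symplectic basis adapted to this decomposition. Then $\ell$ and $X$ are $g$-stable. The Gram determinant of $\beta_g$ is the square $2^{-2m}$, and $\beta_g$ vanishes on $\ell\cap R_g$. By Lemma 1 and (5),
$$\Theta(\tilde g)=t(\ell)=\pm\chi\big((-1)^m\big)=\pm\chi(-1)^{-m}=\pm\gamma(1)^{2m}.$$
This is (11).

Now integrate (8) over $R_g$, using Fourier inversion in $a\in\ell\cap R_g$:
$$\int_{R_g}(W(w)f\mid f')\,d_gw=\|2\|^{-m}\int_{X\cap R_g}\int_{X\cap\ker(g-1)}f(z-\tfrac x2)\,\overline{f'(z+\tfrac x2)}\,dz\,dx .$$
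The substitution $y=z+\frac x2$ turns the right side into $(f\circ g^{-1}\mid f')$. By (7), this proves (10).

**Case 2: $b=\beta_g(e,e)\ne0$ for some $e\in R_g$.** Write $g=Th$ as in Lemma 2, and **choose $\ell$ to contain $e$**. Then $T$ is the identity on $\ell$. By (5) it has a lift $\tilde T$ whose function takes the value $1$ at $\ell$. This is the canonical lift when $F$ is finite or $\mathbb C$. Define $\tilde h=(h,t')$ by $\tilde g=\tilde T\tilde h$. The induction hypothesis applies to $\tilde h$.

*The phase.* Since $\tau(\ell,\ell,g\ell)=0$, formula (4) gives $t(\ell)=t'(\ell)$. By Lemma 2, $\ell\cap R_g$ is the $\beta_g$-orthogonal sum of $Fe$ and $\ell\cap R_h$. Lemma 1 therefore gives
$$\Theta(\tilde g)=\gamma(b)\,\Theta(\tilde h).\tag{12}$$
The Gram matrix of $\beta_g$ on $Fe\oplus R_h$ is block triangular, so
$$\det\sigma_g=b\det\sigma_h,\qquad d_g(se+w)=\|b\|^{1/2}\,ds\,d_hw.\tag{13}$$
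Since $\gamma(b)=\gamma(1)\chi(b)$, formula (11) for $\tilde g$ follows from (11) for $\tilde h$.

*The operator.* On $\mathcal H_\ell$, the operator $W(se)$ is multiplication by $\psi(s\langle e,y\rangle)$. By (7),
$$\rho(\tilde T)f(y)=f\big(y-b^{-1}\langle e,y\rangle e\big)=\psi\big(\langle e,y\rangle^2/(2b)\big)\,f(y).$$
So (1), with $-b$ in place of $b$, says that
$$\rho(\tilde T)=\gamma(b)\int_F\psi(-\tfrac12bs^2)\,W(se)\,\|b\|^{1/2}ds .$$
Apply this to the pair of vectors $\rho(\tilde h)f,\ f'\in\mathcal S$. Then apply (10) for $\tilde h$ to the pair $f,\ W(-se)f'$. Using (6), we obtain
$$(\rho(\tilde g)f\mid f')=\gamma(b)\Theta(\tilde h)\int_F\int_{R_h}\psi\Big(-\tfrac12\big[bs^2-s\langle e,w\rangle+\beta_h(w,w)\big]\Big)\,(W(se+w)f\mid f')\,\|b\|^{1/2}\,d_hw\,ds .$$
The double integral converges absolutely, because $Fe\cap R_h=0$. By Lemma 2 the square bracket equals $\beta_g(se+w,se+w)$. By (12) and (13), this is (10). ∎

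Lemma 1 and (11) prove **part (a)** of the theorem.

## 5. Taking the trace

**Lemma 3.** *If $A$ is of trace class and $A=\int_Vk(w)W(w)\,dw$ with $k$ bounded and continuous, then $\operatorname{Tr}A=k(0)$.*

*Proof.* For any trace class operator $A$, put $k_A(w)=\operatorname{Tr}(AW(-w))$. We claim that $k_A$ is bounded and continuous and that $A=\int_Vk_A(w)W(w)\,dw$.

If $Af=(f\mid u)\,u'$ has rank one, then $k_A(w)=\overline{(W(w)u\mid u')}$. The claim is then Plancherel's formula applied to (8):
$$\int_V(W(w)f\mid f')\,\overline{(W(w)u\mid u')}\,dw=(f\mid u)\,(u'\mid f').$$
The general case follows by linearity and trace-norm approximation, since $\sup|k_A|$ is at most the trace norm of $A$.

The functions (8) span a dense subspace of the Schwartz space, so $k=k_A$. Evaluate at $0$. ∎

**Proof of (b).** The measures $d_gw$ and $dw$ give a point the masses $|F|^{-r/2}$ and $|F|^{-n}$. So (10) and Lemma 3 give $\operatorname{Tr}\rho(\tilde g)=|F|^{n-r/2}\,\Theta(\tilde g)$, and $2n-r=\dim\ker(g-1)$. ∎

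**Proof of (c).** On $\mathrm{Mp}''$ we have
$$R_g=V,\qquad\beta_g(u,w)=\langle u,(g-1)^{-1}w\rangle,\qquad d_gw=\|\det(g-1)\|^{-1/2}\,dw .$$
Fix a point of $\mathrm{Mp}''$, and choose $f,f'\in\mathcal S$ with $(\rho(\tilde g)f\mid f')\neq0$ at that point. By dominated convergence, (10) expresses $\Theta$ nearby as a quotient of two nonvanishing continuous functions. By (11), $\Theta$ takes only finitely many values. Hence it is locally constant.

Let $M\in C_c^\infty(\mathrm{Mp}(V))$. The function $M(\tilde g)\,\|\det(g-1)\|^{-1/2}$ is defined almost everywhere and integrable. This is obvious if $M$ is supported in $\mathrm{Mp}''$, and it follows from Lemma 4 below in general. By (10) and Fubini's theorem, $\rho(M)=\int_Vk(w)W(w)\,dw$, where
$$k(w)=\int_{\mathrm{Mp}''}M(\tilde g)\,\Theta(\tilde g)\,\|\det(g-1)\|^{-1/2}\,\psi\big(-\tfrac12\beta_g(w,w)\big)\,d\tilde g .$$
The function $k$ is bounded, and it is continuous by dominated convergence. Lemma 3 gives
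$$\operatorname{Tr}\rho(M)=k(0)=\int M(\tilde g)\,\Theta(\tilde g)\,\|\det(g-1)\|^{-1/2}\,d\tilde g .\qquad∎$$

**Remark.** Lemma 1 also gives Thomas's description of $\Theta$ as a pullback. Let $(1\oplus g,t')\in\mathrm{Mp}(\overline V\oplus V)$ be the lift with $t'(\ell\oplus\ell)=t(\ell)$. Its Wall form is $\beta_g$ on $0\oplus R_g$, and this subspace meets $\Gamma_1$ in $0$. Computing its $\Theta$ with the two Lagrangians $\ell\oplus\ell$ and $\Gamma_1$ gives $\Theta(g,t)=t'(\Gamma_1)$.

## 6. Local integrability

This lemma is needed only for test functions whose support leaves $\mathrm{Mp}''$.

**Lemma 4.** *If $F$ is local, then $\|\det(g-1)\|^{-1/2}$ is finite almost everywhere and locally integrable on $\mathrm{Sp}(V)$.*

*Proof.* The rank-one maps $v\mapsto\langle e,v\rangle e$ span $\mathfrak{sp}(V)$, because squares of linear forms span the quadratic forms. Choose a basis $N_1,\dots,N_d$ of $\mathfrak{sp}(V)$ among them. For $g_0\in\mathrm{Sp}(V)$, the map
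$$g(s)=g_0(1+s_1N_1)\cdots(1+s_dN_d)$$
from $F^d$ to $\mathrm{Sp}(V)$ has bijective differential at $0$. It is therefore an analytic chart near $g_0$, in which Haar measure has a continuous density.

Put $D(s)=\det(g(s)-1)$. This polynomial has degree at most one in each variable, because each variable enters through a matrix of rank one. It is nonzero, because $s\mapsto g(s)$ is a dominant map to the irreducible variety $\mathrm{Sp}(V)$ and $\det(g-1)\ne0$ at $g=-1$.

We show by induction on $d$ that $\|D\|^{-1/2}$ is integrable on the unit polydisc for every such polynomial. The case $d=0$ is trivial. Write $D=As_d+B$, where $A$ and $B$ do not involve $s_d$. If $A$ is the zero polynomial, apply the induction hypothesis to $B$. Otherwise apply it to $A$, and note that wherever $A\neq0$,
$$\int_{\|s\|\le1}\|As+B\|^{-1/2}\,ds\ \le\ \|A\|^{-1/2}\int_{\|s\|\le1}\big(1+\|s\|^{-1/2}\big)\,ds .$$
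To see this, split the domain according to whether $\|s+B/A\|>1$. The last integral is a finite constant. ∎
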